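# Pattern Selection by Design in Stacks of Identical Reaction-Diffusion Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling two identical reaction-diffusion layers is known to tune one ratio of Turing length scales. We prove that coupling more layers tunes the entire cubic competition between Turing modes. Fix any kinetics for which a single layer has a nondegenerate Turing bifurcation with supercritical stripes and a nonzero quadratic coefficient. Then finite stacks of identical layers, with nearest-neighbor coupling, uniformly approximate every continuous cross-coupling function $g(\theta)/g_0$ that is even, $\pi$-periodic, and equal to 2 at $\theta=0$. These restrictions are necessary. Consequently, a fixed chemistry can be made to select squares, rhombs of any angle other than $60^\circ$, or any square or hexagonal superlattice of wave vectors. The result applies to the Brusselator. We also give an explicit two-layer Brusselator in which steady squares bifurcate stably.

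## I. Introduction

Turing proposed in 1952 that diffusion can destabilize a uniform chemical mixture [1], and the resulting patterns were seen in the laboratory in 1990 [2]. Near onset, a single layer of reactants has a small repertoire. Judd and Silber [3] showed that, in two-component systems on hexagonal lattices, every pattern bifurcates unstably unless the quadratic coefficient vanishes. When it does vanish, squares, rhombs, and superlattices still bifurcate unstably.

Layered systems offer more. Two gels in contact produce superlattice patterns in experiments [4], as do coupled Brusselators in simulations [5].

Catllá, McNamara, and Topaz [6] analyzed the linear stability of two identical layers. They found a Turing-Turing bifurcation whose length scale ratio is set by the coupling, and a simulation at the ratio $\sqrt2:1$ gave steady squares. They also raised the harder problem of choosing the pattern itself. Later work found squares numerically in another two-layer model [7]. Castelino et al. [8] used quadratic coefficients and simulations to study quasipatterns and chaos in two unequal layers. Instability conditions are also known for product networks [9] and for other layered geometries [10, 11].

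At onset, the competition between two modes separated by an angle $\theta$ is measured by a cubic coefficient $g(\theta)$. Weakly damped modes alter $g$ near resonant angles, and this mechanism has been used to favor particular patterns in periodically forced systems [12–14]. We borrow it here. Other authors adjust amplitude equations by changing the nonlinear terms of the model [15]. For example, Wen and Lu [16] recently tuned the three coefficients of the hexagonal problem by changing the reaction law.

In this paper we hold the reaction law fixed, apply no forcing, and show that the whole function $g(\theta)/g_0$ can be prescribed by coupling identical layers. We express $g$ through the spectrum of the coupling matrix and then solve an inverse spectral problem for the membranes. The inverse problem is classical [17], and it is used in a similar way to represent a quantum bath by a chain [18]. To our knowledge, there is no earlier description of the coupling functions that layers can produce, and no earlier proof that squares are stable in coupled layers.

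Sec. II treats the linear problem. Sec. III proves the main result, derives its consequences for stable patterns, and applies it to the Brusselator. Sec. IV concludes. The Appendices contain the required linear algebra.

## II. Linear analysis of stacked layers

### A. Governing equations and assumptions

Consider $m$ identical layers with concentrations $\mathbf U_i(\mathbf x,t)\in\mathbb R^n$, where $\mathbf x\in\mathbb R^2$:

$$\dot{\mathbf U}_i=\mathbf F(\mathbf U_i)+\mathbf D\nabla^2\mathbf U_i-\mathbf C(\mathbf L\mathbf U)_i,\qquad (\mathbf Lf)_i=w_{i-1}(f_i-f_{i-1})+w_i(f_i-f_{i+1}).\tag{1}$$

The matrices $\mathbf D$ and $\mathbf C$ are positive and diagonal. The membrane permeabilities $w_1,\dots,w_{m-1}$ are positive, and $w_0=w_m=0$. The model of [6] is the case $m=2$. We call the stack *symmetric* if $w_i=w_{m-i}$.

The kinetics are smooth. Near a steady state $\mathbf U^*$, write

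$$\mathbf F(\mathbf U^*+\mathbf u)=\mathbf J\mathbf u+\mathbf F_2(\mathbf u,\mathbf u)+\mathbf F_3(\mathbf u,\mathbf u,\mathbf u)+\cdots,$$

where $\mathbf F_2$ and $\mathbf F_3$ are symmetric multilinear maps.

The eigenvalues $\mu$ of $\mathbf L$ are simple and nonnegative. In a symmetric stack, each eigenvector is even or odd about the midplane. As in [6, 9], the linear problem splits into blocks. A mode with layer eigenvalue $\mu$ and squared wave number $p$ has an amplitude obeying $\dot{\mathbf u}=-\mathbf X\mathbf u$, where

$$\mathbf X(p,\mu)=p\mathbf D+\mu\mathbf C-\mathbf J.\tag{2}$$

We call a block *damped* if all its eigenvalues have positive real part.

Our assumptions concern only a single layer, with diffusion matrix $\mathbf D_0$.

**(H1)** The matrix $s\mathbf D_0-\mathbf J$ is damped for all $s\ge0$, apart from one simple eigenvalue that vanishes at $s=s_0>0$. This eigenvalue is $\kappa(s-s_0)^2+O(|s-s_0|^3)$, with $\kappa>0$.

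Let $\mathbf r$ and $\boldsymbol\ell$ be right and left null vectors at $s_0$, with $\boldsymbol\ell\cdot\mathbf r=1$. For $s\ne s_0$, define

$$h(s)=\boldsymbol\ell\cdot\Big[\mathbf F_3(\mathbf r,\mathbf r,\mathbf r)+2\mathbf F_2\big(\mathbf r,(s\mathbf D_0-\mathbf J)^{-1}\mathbf F_2(\mathbf r,\mathbf r)\big)\Big].\tag{3}$$

**(H2)** The quadratic coefficient $Q=\boldsymbol\ell\cdot\mathbf F_2(\mathbf r,\mathbf r)$ is nonzero.

**(H3)** Either $2h(0)+h(4s_0)<0$ or $h(0)<0$.

The first alternative in (H3) says that stripes bifurcate supercritically in a single layer.

### B. Multiple length scales

If $\mathbf C=\mathbf D=\mathbf D_0$, the block (2) depends only on $s=p+\mu$. Each eigenvalue $\mu<s_0$ then gives a critical circle of radius $\sqrt{s_0-\mu}$. For $m=2$, this is the Turing-Turing bifurcation of [6].

More layers give arbitrary ratios. Given $\sqrt{s_0}=q_0>q_1>\dots>q_k>0$, apply Appendix A to a measure with atoms at the points $s_0-q_j^2$. This yields a stack of layers of unequal thickness with exactly these critical wave numbers. By Appendix B, a stack of identical layers reproduces them to any accuracy and has no others.

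### C. Primary bifurcation to an odd mode

We say that a symmetric stack is at an *odd Turing point* if the following hold:

- All its blocks are damped, apart from one simple zero eigenvalue of a block $\mathbf X(q^2,\mu_*)$ with $q>0$.
- The eigenvector $\phi$ of $\mathbf L$ belonging to $\mu_*$ is odd.
- The growth rate $\sigma$ of this mode crosses zero transversally as an entry of $\mathbf C$ varies.

We obtain such points by detuning the case of Sec. II B. By (H1), $\boldsymbol\ell\cdot\mathbf D_0\mathbf r=0$. Since $\boldsymbol\ell\cdot\mathbf r=1$, some species $j$ has $b:=-\ell_jr_j>0$. Let $\mathbf E$ be the coordinate projection onto that species, and take

$$\mathbf D=\mathbf D_0-\delta\mathbf E,\qquad \mathbf C=\mathbf D+\gamma\mathbf E.\tag{4}$$

Then $\mathbf X=s\mathbf D_0-\mathbf J-(\delta s-\eta)\mathbf E$, where $s=p+\mu$ and $\eta=\gamma\mu$.

Let $\lambda(s,\eta,\delta)$ be the small eigenvalue of this matrix. It is real and analytic near $(s_0,0,0)$, and at that point

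$$\lambda=\lambda_s=0,\qquad\lambda_{ss}=2\kappa,\qquad\lambda_\eta=-b,\qquad\lambda_\delta=bs_0.$$

The implicit function theorem solves $\lambda=\lambda_s=0$ by $s_\delta=s_0+O(\delta)$ and $\eta_\delta=s_0\delta+O(\delta^2)$. To make a chosen eigenvalue $\mu_*$ critical, set

$$\gamma=\eta_\delta/\mu_*,\qquad q^2=s_\delta-\mu_*.\tag{5}$$

**Lemma 1.** *Fix $c>0$, and let $\delta>0$ be sufficiently small, depending only on $c$ and the single layer. Suppose a symmetric stack has an odd mode with eigenvalue $\mu_*\in[c,s_0-c]$ and has no eigenvalue in $(\mu_*,s_0+c)$. Then (4) and (5) place it at an odd Turing point.*

*Proof.* Since $\mu\le s$, we have $\delta s-\gamma\mu=O(\delta s)$. For large $s$, therefore, $\mathbf X/s$ is close to $\mathbf D_0$ and is damped. For bounded $s$ outside a fixed small neighborhood of $s_0$, the block is damped by (H1) and continuity.

Inside that neighborhood only $\lambda$ matters. There $\mu\le s<s_0+c$, which forces $\mu\le\mu_*$. Taylor's theorem in $s$ and the mean value theorem in $\eta$ give

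$$\lambda=\tilde\kappa\,(s-s_\delta)^2+\tilde b\,\delta\,(1-\mu/\mu_*),\tag{6}$$

where $\tilde\kappa-\kappa$ and $\tilde b-bs_0$ are $O(|s-s_0|+\delta)$. Hence $\lambda>0$ except at $(p,\mu)=(q^2,\mu_*)$. Finally, $\partial\sigma/\partial\gamma=-\mu_*\lambda_\eta>0$. ∎

By (6), each eigenvalue $\mu<\mu_*$ supplies a weakly damped circle near $p=s_0-\mu$. These circles will shape the nonlinear interactions.

## III. Pattern selection

### A. Amplitude equations

Pose (1) near an odd Turing point in a periodic box. Let $\pm\mathbf k_j$ be the wave vectors of length $q$ admitted by the box, and let $\theta_j\in\mathbb R/\pi\mathbb Z$ be their directions. The center manifold theorem [19, 20] reduces (1) to equations for the amplitudes in

$$\mathbf u_i=\phi_i\,\mathbf r\sum_{\mathbf k}z_{\mathbf k}e^{\mathrm i\mathbf k\cdot\mathbf x},\qquad z_{-\mathbf k}=\bar z_{\mathbf k}.$$

Here $\mathbf r$ and $\boldsymbol\ell$ now denote null vectors of $\mathbf X(q^2,\mu_*)$, again with $\boldsymbol\ell\cdot\mathbf r=1$. The manifold is locally attracting, has any prescribed finite smoothness, and respects the symmetries of (1). Reflection of the stack acts as $z\mapsto-z$, so the reduced equations contain no even powers. The vanishing of quadratic terms for identical layers was noted in [8].

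The quadratic forcing is proportional to the entrywise square $\phi^2$. This vector is even, so it excites only damped blocks. The second-order field is

$$\sum_{\mathbf k',\mathbf k''}z_{\mathbf k'}z_{\mathbf k''}e^{\mathrm i(\mathbf k'+\mathbf k'')\cdot\mathbf x}\,\mathbf X(|\mathbf k'+\mathbf k''|^2,\mathbf L)^{-1}\phi^2\,\mathbf F_2(\mathbf r,\mathbf r),$$

where functions of $\mathbf L$ are evaluated on the even modes. Define

$$H(p,\mu)=\boldsymbol\ell\cdot\Big[\mathbf F_3(\mathbf r,\mathbf r,\mathbf r)+2\mathbf F_2\big(\mathbf r,\mathbf X(p,\mu)^{-1}\mathbf F_2(\mathbf r,\mathbf r)\big)\Big],\qquad \mathcal H(p)=\frac{\langle\phi^2,H(p,\mathbf L)\phi^2\rangle}{\langle\phi,\phi\rangle}.\tag{7}$$

Projection onto the critical mode shows that the cubic term of $\dot z_{\mathbf k}$ is

$$\sum_{\mathbf k'+\mathbf k''+\mathbf k'''=\mathbf k}\mathcal H(|\mathbf k'+\mathbf k''|^2)\,z_{\mathbf k'}z_{\mathbf k''}z_{\mathbf k'''}.$$

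Four planar vectors of equal length sum to zero only if they cancel in pairs. Counting the orderings gives

$$\dot z_j=z_j\Big[\sigma-g_0|z_j|^2-\sum_{i\ne j}g(\theta_i-\theta_j)|z_i|^2\Big]+O(|\sigma||z|^3+|z|^5),\tag{8}$$

where

$$g(\theta)=-2\big[\mathcal H(0)+\mathcal H(2q^2(1+\cos\theta))+\mathcal H(2q^2(1-\cos\theta))\big],\qquad g_0=\tfrac12g(0).\tag{9}$$

When $g_0\neq0$, the ratio $g/g_0$ is independent of the box and of the scaling of $\phi$ and $\mathbf r$. It is continuous, even, $\pi$-periodic, and equal to 2 at $\theta=0$. We call any function with these four properties *admissible*.

### B. Resonant triads

Two critical waves force a third wave with squared wave number $p$. The response is large in layer modes with $\mu\approx s_0-p$. The next lemma quantifies this response for the parameters (4) and (5).

**Lemma 2.** *Let $\mu_*\to\mu_c\in(0,s_0)$ as $\delta\to0$. Let $I\subset(0,\mu_c)$ be a compact interval, and let $p\geq0$ be bounded. Uniformly in $p$ and in $\mu\in I$,*

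$$H=O(\delta^{-1}),\qquad\partial_\mu H=O(\delta^{-2}),\qquad\sqrt\delta\int_I|H|\,d\mu=O(1).\tag{10}$$

*If $f$ is continuous on $\mathbb R$ and vanishes outside $I$, then, uniformly in $p$,*

$$\sqrt\delta\int H(p,\mu)f(\mu)\,d\mu\to(Kf)(s_0-p),\qquad K(\mu)=\frac{2\pi Q^2}{\sqrt{\kappa bs_0(1-\mu/\mu_c)}}.\tag{11}$$

*Here $Kf$ is taken to be zero outside $I$.*

*Proof.* Away from $s=s_0$, the matrix $\mathbf X^{-1}$ is bounded. Near $s_0$ it equals $\lambda^{-1}[\mathbf r\boldsymbol\ell^T+O(|s-s_0|+\delta)]+O(1)$. By (6), $\mathbf X^{-1}=O(\delta^{-1})$ and

$$H=\frac{2Q^2+O(|s-s_\delta|+\delta)}{\kappa(s-s_\delta)^2+bs_0\delta(1-\mu/\mu_*)}+O(1).$$

Together with $\partial_\mu\mathbf X^{-1}=-\mathbf X^{-1}\mathbf C\mathbf X^{-1}$, this proves (10).

The error terms contribute $O(\sqrt\delta\,|\log\delta|)$ to (11). In the main term, substitute $\mu=s_\delta-p+\sqrt\delta\,x$ to obtain

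$$\int\frac{2Q^2f(\mu)\,dx}{\kappa x^2+bs_0(1-\mu/\mu_*)}.$$

The integrand is bounded by a constant multiple of $(1+x^2)^{-1}$. For bounded $x$ it converges uniformly in $p$, because $f$ is uniformly continuous. Integrating the limit gives (11). ∎

### C. Prescribing the cross-coupling function

**Theorem 1.** *Assume (H1)–(H3). Let $\Gamma$ be admissible and let $\epsilon>0$. Then there is a finite symmetric stack (1) of identical layers, at an odd Turing point, for which*

$$g_0>0,\qquad\sup_\theta\,|g(\theta)/g_0-\Gamma(\theta)|<\epsilon.$$

*The matrices $\mathbf D$ and $\mathbf C$ differ from $\mathbf D_0$ in only one entry, and by less than $\epsilon$.*

The stack has a central core, which carries the instability and saturates it. Two tails supply the resonances. We first allow layers of unequal thickness and describe one half of the stack by a Jacobi matrix, as explained in Appendix A. Layers are numbered outward from the midplane.

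*Proof.* **Step 1: the core.** Take $2N$ identical layers with a common permeability $w$, and put $\xi=\pi/(2N)$. The eigenvalues are $4w\sin^2(k\xi/2)$ for $0\le k<2N$. The lowest odd mode has eigenvalue $\mu_c=4w\sin^2(\xi/2)$ and profile $\phi^c_j\propto\sin((j-\frac12)\xi)$. Normalize it on the half stack. Its square satisfies

$$(\phi^c_j)^2\propto1-\cos\big((j-\tfrac12)2\xi\big).$$

For $N=1$ this is the constant mode. For $N\ge2$ it combines the modes with eigenvalues $0$ and $4\mu_c\cos^2(\xi/2)$, with squared norms in the ratio $2:1$.

Let $\mathbf T_c$ be the $N\times N$ matrix governing the even modes, and define

$$\mathcal H_c(p)=(\phi^c)^2\cdot h(p+\mathbf T_c)(\phi^c)^2.$$

Choose $w$ temporarily so that $\mu_c=s_0$. All other eigenvalues are then zero or greater than $3s_0$. By (H3), $\mathcal H_c(0)<0$ either for large $N$ or for $N=1$. Fix such an $N$.

By fact (J1) of Appendix A, $(\phi^c)^2=P(\mathbf T_c)\mathbf e_1$, where $P=\sum_j(\phi^c_j)^2\chi_j$ is a polynomial. The recurrence for the $\chi_j$ gives

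$$\chi_j(\mu_c)=\frac{\cos((j-\frac12)\xi)}{\cos(\xi/2)}>0,\qquad 1\le j\le N.$$

Hence $P(s_0)>0$.

Now decrease $w$ slightly, and add a still smaller positive number to the last diagonal entry of $\mathbf T_c$. Keep the same symbols for the perturbed quantities. The odd modes are governed by $\mathbf T_c^o=\mathbf T_c+2w\mathbf e_1\mathbf e_1^T$. The matrix $\mathbf T_c$ is now positive definite, and $p_c:=s_0-\mu_c$ is positive and as small as we wish. By continuity, we may assume:

- (a) $6p_c<s_0$, and $\mu_c$ is the only eigenvalue of $\mathbf T_c\oplus\mathbf T_c^o$ in $[s_0-6p_c,s_0]$, counted with multiplicity.
- (b) $\mathcal H_c<0$ on $[0,5p_c]$.
- (c) $P>0$ on $I:=[s_0-5p_c,\ s_0-\frac32p_c]$.

Note that $I\subset(0,\mu_c)$. The core is fixed from now on.

**Step 2: the required resonances.** For $p=2p_c(1+\cos\theta)\in[0,4p_c]$, set

$$\Phi(p)=-\mathcal H_c(0)-\mathcal H_c(p)-\mathcal H_c(4p_c-p)-\tfrac12\bar g\,\Gamma(\theta).$$

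By (b), we can fix $\bar g>0$ so small that $\Phi>0$. Since $\Gamma(\pi-\theta)=\Gamma(\theta)$, we have $\Phi(4p_c-p)=\Phi(p)$.

Let $\omega(p)$ equal 0 for $p\le\frac32p_c$, equal 1 for $p\ge\frac52p_c$, and be linear in between. Put $S=\omega\Phi$ on $[0,4p_c]$. Extend $S$ to a continuous nonnegative function supported in $[\frac32p_c,5p_c]$. Then

$$S(0)=0,\qquad S(p)+S(4p_c-p)=\Phi(p)\quad\text{for }0\le p\le4p_c.\tag{12}$$

By (H2) and (c), the density

$$\rho(\mu)=\frac{S(s_0-\mu)}{K(\mu)P(\mu)^2}\quad\text{on }I,\qquad\rho=0\quad\text{elsewhere},$$

is continuous and nonnegative.

Divide $I$ into cells of length at most $\delta^3$, and move the mass of $\rho\,d\mu$ in each cell to its midpoint. Call the resulting atomic measure $\rho_\delta$. With $\nu_c$ the spectral measure of $\mathbf T_c$, define the probability measure

$$\nu_\delta=Z_\delta^{-1}(\nu_c+\sqrt\delta\,\rho_\delta),\qquad Z_\delta\to1.\tag{13}$$

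Let $\mathbf T$ be its Jacobi matrix. Appendix A turns $\mathbf T$ into a symmetric stack with thicknesses $M_j=v_j^2$. The even modes of this stack are governed by $\mathbf T$ and the odd modes by $\mathbf T^o=\mathbf T+2w\mathbf e_1\mathbf e_1^T$.

**Step 3: the critical mode stays in the core.** The size of $\mathbf T$ grows as $\delta\to0$, but all estimates below are independent of that size.

By (J2), the leading $N\times N$ block of $\mathbf T$ tends to $\mathbf T_c$. Let $\tau=|T_{N,N+1}|$. Inserting the characteristic polynomial of $\mathbf T_c$ into (J3) gives

$$\tau^2=O(\sqrt\delta).$$

Deleting the two entries of modulus $\tau$ splits $\mathbf T$ into a core block and a tail block, and moves each eigenvalue by at most $\tau$. The tail spectrum therefore lies within $\tau$ of the fixed compact set $\Sigma=\operatorname{spec}\mathbf T_c\cup I$. This set is disjoint from $[\mu_c,s_0]$.

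The matrix $\mathbf T^o$ has the same tail block. By (a), it has exactly one eigenvalue $\mu_*\to\mu_c$. All other eigenvalues of $\mathbf T\oplus\mathbf T^o$ stay a fixed distance from $[\mu_c,s_0]$. Thus the spectral hypothesis of Lemma 1 holds, with room to spare, for some $c$ independent of $\delta$.

Let $\psi$ be a unit eigenvector for $\mu_*$. The tail rows of the eigenvalue equation give $\|\psi_{\rm tail}\|=O(\tau)$. The core rows then give $\psi_{\rm core}\to\phi^c$, after a choice of sign.

We also need the tail layers to be thick. For $j\le N$ we have $v_j\to1$, since the constant vector satisfies the first $N-1$ rows of $\mathbf T_c\mathbf v=0$. Apply inequality (A2) with $a=\min\Sigma>0$ and $a'=\max\Sigma$. At $j=N$ it gives $\tau v_Nv_{N+1}\ge a$. For $j>N$ it gives $M_j\ge(a/a')M_{N+1}$. Hence $1/v_j=O(\tau)$ uniformly in the tail.

The critical profile is $\phi_j=\psi_j/v_j$. With inner products weighted by thickness, (7) becomes

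$$\mathcal H(p)=\mathbf f\cdot H(p,\mathbf T)\mathbf f,\qquad f_j=\psi_j^2/v_j.$$

Split $\mathbf f=\mathbf f_{\rm core}+\mathbf f_{\rm tail}$. The preceding estimates and (J1) show that

$$\mathbf f_{\rm core}=P_\delta(\mathbf T)\mathbf e_1,\qquad\|\mathbf f_{\rm tail}\|=O(\tau^3)=O(\delta^{3/4}),\tag{14}$$

where $P_\delta$ has degree less than $N$ and tends to $P$.

**Step 4: the limit $\delta\to0$.** Let $p\in[0,5p_c]$. By (14),

$$\mathbf f_{\rm core}\cdot H(p,\mathbf T)\mathbf f_{\rm core}=\int H(p,\mu)P_\delta(\mu)^2\,d\nu_\delta(\mu).$$

At the atoms of $\nu_c$, property (a) keeps $p+\mu$ away from $s_0$. There $H(p,\mu)\to h(p+\mu)$, so these atoms contribute $\mathcal H_c(p)+o(1)$.

In the remaining integral, (10) allows us to replace $\rho_\delta$ by $\rho\,d\mu$ with error $O(\delta^{1/2}\delta^{-2}\delta^3)$. It also allows us to replace $P_\delta$ by $P$ with error $o(1)$. By (11), this part tends to $S(p)$.

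The same bounds give $\mathbf f_{\rm core}\cdot|H|\mathbf f_{\rm core}=O(1)$. Moreover,

$$\mathbf f_{\rm tail}\cdot|H|\mathbf f_{\rm tail}=O(\delta^{-1}\delta^{3/2})=O(\delta^{1/2}).$$

By the Cauchy-Schwarz inequality, the cross term is $O(\delta^{1/4})$. Therefore

$$\mathcal H\to\mathcal H_c+S\quad\text{uniformly on }[0,5p_c].$$

Since $q^2\to p_c$, equations (9) and (12) give $g\to\bar g\,\Gamma$ uniformly. Since $\Gamma(0)=2$, they also give $g_0\to\bar g>0$.

**Step 5: identical layers.** Fix $\delta$ so small that Lemma 1 applies, the stated inequalities hold strictly, and $4q^2<5p_c$. Approximate the stack by one of identical layers, using Appendix B, and reset $\gamma$ and $q$ by (5).

The old eigenvalues move arbitrarily little. The new ones are close to zero or arbitrarily large, so Lemma 1 still applies. At fixed $\delta$, the function $H$ is continuous in $(p,\mu,\mu_*)$ near the old even eigenvalues. It is bounded near $\mu=0$ and as $\mu\to\infty$. Appendix B therefore shows that $\mathcal H$ changes arbitrarily little, uniformly on $[0,5p_c]$. The same follows for $g/g_0$. ∎

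### D. Stable planforms

We now pass from coefficients to solutions of (1). The argument is standard; compare [3, 21].

Let $\Theta=\{\theta_1,\dots,\theta_k\}$ be a set of $k\ge2$ directions. Let $\mathbf G$ have unit diagonal and off-diagonal entries $g(\theta_i-\theta_j)/g_0$. We say that a stack at an odd Turing point *selects* $\Theta$ if $g_0>0$, the matrix $\mathbf G$ is positive definite, the vector $\mathbf a=\mathbf G^{-1}(1,\dots,1)^T$ is positive, and

$$\sum_{j=1}^k g(\theta-\theta_j)\,a_j>g_0\quad\text{for every }\theta.\tag{15}$$

**Lemma 3.** *Suppose a stack selects $\Theta$. Take any periodic box admitting critical wave vectors in these directions, and possibly in others. For sufficiently small $\sigma>0$, system (1) has an asymptotically stable invariant $k$-torus of states*

$$\mathbf U_i=\mathbf U^*+2\sqrt{\sigma/g_0}\;\phi_i\,\mathbf r\sum_{j=1}^k\sqrt{a_j}\cos(\mathbf k_j\cdot\mathbf x+\vartheta_j)+O(\sigma).$$

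*The torus contains steady states that are asymptotically stable to perturbations even in $\mathbf x$. If $k=2$, it consists of the translates of one steady state. Stripes in the directions $\Theta$ are unstable.*

*Proof.* Put $z=\sqrt{\sigma/g_0}\,Z$ in (8) and rescale time by $\sigma$. The remainder becomes $O(\sigma)$ in $C^1$ on bounded sets. Without it, there is a torus of equilibria on which $|Z_j|^2=a_j$ for $j\le k$ and all other amplitudes vanish.

The radial linearization has entries $-2\sqrt{a_i}\,G_{ij}\sqrt{a_j}$, so it is negative definite. Every other critical mode decays by (15). The torus is therefore normally attracting. By Fenichel's persistence theorem [22], it survives as an attracting torus at distance $O(\sigma)$, which is the maximal invariant set in a neighborhood. It is stable for (1) because the center manifold is attracting.

The symmetry $\mathbf x\mapsto-\mathbf x$ makes the subspace of real $Z$ invariant. In that subspace the points $Z_j=\pm\sqrt{a_j}$ are hyperbolic sinks, so they persist as steady states on the torus. For $k=2$, the translates of any one of them fill the torus.

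Finally, $|G_{ij}|<1$ for $i\ne j$. Stripes in direction $\theta_i$ thus have a positive scaled eigenvalue $1-G_{ij}+o(1)$. ∎

Suppose the box is rectangular and $\Theta$ is symmetric about its axes. The steady state with all $Z_j>0$ for $j\le k$ is then even in each coordinate, by local uniqueness. It is thus an asymptotically stable solution on a quarter of the box with no-flux boundary conditions.

Write $\Theta-\Theta$ for the set of differences. Call $\Theta$ *saturated* if no direction $\theta\notin\Theta$ has $\theta-\theta_j\in\Theta-\Theta$ for every $j$.

**Theorem 2.** *Under (H1)–(H3), every saturated set of directions is selected by a finite stack of identical layers.*

*Proof.* Choose an admissible $\Gamma$ with values in $[0,2]$ that vanishes on the nonzero differences and equals 2 outside narrow neighborhoods of them.

If $\theta$ is close to some $\theta_j$, then $\Gamma(\theta-\theta_j)=2$. On the compact set of remaining directions, saturation gives a positive lower bound for $\max_j\operatorname{dist}(\theta-\theta_j,\Theta-\Theta)$. For sufficiently narrow neighborhoods, therefore,

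$$\sum_j\Gamma(\theta-\theta_j)\ge2\quad\text{for all }\theta.$$

Apply Theorem 1. As $\epsilon\to0$, the matrix $\mathbf G$ tends to the identity and each $a_j$ tends to 1. Hence the stack selects $\Theta$ for small $\epsilon$. ∎

Equally spaced directions form a subgroup $Y$ of $\mathbb R/\pi\mathbb Z$, and so are saturated. This covers square, hexagonal, and all higher regular sets.

Next consider $Y\cup(Y+\theta)$ with $\theta\notin Y$. The only candidates for an additional direction lie in $Y-\theta$, and they violate saturation only if $3\theta\in Y$. Taking $Y=\{0\}$ covers all rhombs except those of angle $60^\circ$. For square and hexagonal $Y$, the exceptional angles are $\pm30^\circ$ and $\pm20^\circ$ modulo $Y$, respectively. Spatial periodicity forces $\cos\theta$ to be rational in these cases, which excludes the exceptions. Thus every square and hexagonal superlattice is covered.

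Some restriction on $\Theta$ is unavoidable. For $\Theta=\{0,60^\circ\}$, condition (15) at $120^\circ$ requires $g(60^\circ)>g_0$, which is incompatible with positive definiteness of $\mathbf G$.

### E. Coupled Brusselator layers

The Brusselator has

$$\mathbf F=\big(A-(B+1)U+U^2V,\ BU-U^2V\big)^T,\qquad\mathbf U^*=(A,B/A)^T.$$

Take $\mathbf D=\operatorname{diag}(1,D)$ with $D>1$, and put $R=A/\sqrt D$ and $\mathbf n=(1,-1)^T$. The nonlinear terms are $(Bu^2/A+2Auv+u^2v)\mathbf n$. Direct multiplication shows that

$$(p\mathbf D-\mathbf J)^{-1}\mathbf n=\frac{(p,\,-(1+p)/D)^T}{\Delta(p)},\qquad\Delta(p)=p^2-(B-1-R^2)p+R^2.$$

At both critical points considered below, $\sqrt B>R$, and the null vectors are $\mathbf r=(1,-R\sqrt B/A^2)^T$ and $\boldsymbol\ell=(1,R/\sqrt B)^T/(1-1/D)$. Substitution in (7) gives

$$H(p,0)=c_0\left[-R+2(\sqrt B-2R)\,\frac{(B-R\sqrt B-R^2)p-R^2}{\Delta(p)}\right],\tag{16}$$

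where $c_0=(\boldsymbol\ell\cdot\mathbf n)\sqrt B/A^2>0$.

A single layer is critical at $B=(1+R)^2$, with $s_0=R$. It satisfies (H1) if $B<1+A^2$. Here $Q$ is a positive multiple of $1-R$, and (16) is $h(p)$. In particular,

$$h(0)=c_0(R-2),\qquad2h(0)+h(4R)=c_0\,\frac{8R^3-5R^2-38R+8}{9R}.$$

The cubic is convex on $[2,2.4]$ and negative at both endpoints. Hence Theorems 1 and 2 apply whenever $B=(1+R)^2<1+A^2$, $0<R\le2.4$, and $R\ne1$. This includes the parameters $A=3$, $B=9$, $D=9/4$ of [6], for which $R=2$.

For squares, two layers can suffice. Take $m=2$, $w_1=1$, and $\mathbf C=\operatorname{diag}(\alpha,\beta)$, with

$$A=3,\qquad B=\tfrac{49}{25},\qquad D=36,\qquad\alpha=\tfrac1{200},\qquad\beta=\tfrac{18}5.$$

Both blocks have positive trace for $p\ge0$, and

$$\det\mathbf X(p,0)=36\big(p^2-\tfrac{71}{100}p+\tfrac14\big)>0,\qquad\det\mathbf X(p,2)=36\big(p-\tfrac14\big)^2.$$

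At $p=1/4$, the second determinant has derivative $-7/5$ with respect to $\beta$. The stack is therefore at an odd Turing point with $q=1/2$, and it loses stability as $\beta$ increases.

For $\phi=(1,-1)^T$ we have $\mathcal H(p)=H(p,0)$, so

$$\frac{\mathcal H(p)}{c_0}=-\frac12+\frac45\,\frac{101p-25}{100p^2-71p+25}.$$

Equation (9) now gives

$$\frac{g(\theta)}{c_0}=\frac{23}5-\frac{16}5\,\frac{1479-379\cos^2\theta}{841+2059\cos^2\theta+2500\cos^4\theta}.$$

This expression increases with $\cos^2\theta$, and

$$g_0=\tfrac{533}{270}c_0,\qquad g(90^\circ)=-\tfrac{149}{145}c_0,\qquad g(45^\circ)>2.9\,c_0>g_0.$$

Thus $|g(90^\circ)|<g_0$, and for every $\theta$,

$$g(\theta)+g(\theta-90^\circ)\ge g(45^\circ)+g(90^\circ)>g_0+g(90^\circ).$$

These are exactly the conditions for selecting $\{0,90^\circ\}$. By Lemma 3, steady squares bifurcate supercritically. Near onset they are asymptotically stable, up to translation, in every periodic box that admits them.

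## IV. Conclusion

We have shown that inter-layer coupling controls nonlinear pattern selection as well as length scales. For any kinetics satisfying (H1)–(H3), the closure of the set of coupling functions attained at supercritical odd Turing points is the full set of admissible functions. This gives stable squares and rhombs, and attracting tori of superlattice states, without forcing or any change of chemistry.

The results have several limits. The general construction may need many layers, and we have not estimated their number. Stability is proved in bounded boxes, for a range of $\sigma$ that depends on the stack and the box. For three or more directions, the relative phases on the torus are determined by higher-order terms. For quasiperiodic sets of directions, Theorem 2 concerns only the cubic amplitude equations. Finally, our two-layer example uses different parameters from the simulation in [6], and we have not proved the stability of that particular state.

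As in [6], an experiment would need control of the relative permeabilities of the species. The two-layer example suggests that individual patterns may need far fewer layers than the general construction uses.

## Appendix A: Stacks with prescribed spectra

A *Jacobi matrix* is a real symmetric tridiagonal matrix $\mathbf T$ whose entries $T_{j,j+1}$ are negative. Its *spectral measure* $\nu$ is defined by $\int f\,d\nu=\mathbf e_1\cdot f(\mathbf T)\mathbf e_1$. We use three classical facts [17, 23].

**(J1)** Every probability measure with exactly $N'$ support points is the spectral measure of a unique $N'\times N'$ Jacobi matrix. This matrix represents multiplication by $\mu$ in the basis of orthonormal polynomials $\chi_1=1,\chi_2,\dots$, with leading coefficients of alternating sign. Here $\chi_j$ has degree $j-1$, and $\mathbf e_j=\chi_j(\mathbf T)\mathbf e_1$. The vector $(\chi_j(\mu))$ satisfies every row of $\mathbf T\chi=\mu\chi$ except possibly the last.

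**(J2)** Among measures with at least $N$ support points, the leading $N\times N$ block of $\mathbf T$ depends continuously on the moments of order at most $2N-1$.

**(J3)** For $N<N'$, the product $\prod_{j\le N}T_{j,j+1}^2$ is the minimum of $\int f^2d\nu$ over monic polynomials $f$ of degree $N$.

We now convert $\mathbf T$ into a stack. If $\mathbf T$ is positive definite, take $\mathbf v\propto\mathbf T^{-1}\mathbf e_{N'}$. If its smallest eigenvalue is zero, take $\mathbf v$ to be a null vector. In both cases, scale so that $v_1=1$. The Perron-Frobenius theorem then gives $v_j>0$ for all $j$. Define

$$M_j=v_j^2,\qquad w_j=-T_{j,j+1}v_jv_{j+1}\quad(j<N'),\qquad w_{N'}=v_{N'}(\mathbf T\mathbf v)_{N'},$$

and set $w_0=0$. Then $T_{jj}M_j=w_{j-1}+w_j$. Under the substitution $\psi_j=v_jf_j$, the matrix $\mathbf T$ becomes

$$(\mathbf Lf)_j=\frac{w_{j-1}(f_j-f_{j-1})+w_j(f_j-f_{j+1})}{M_j},\qquad f_{N'+1}=0.\tag{A1}$$

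This is the coupling operator for layers of thickness $M_j$. It is self-adjoint for $\langle f,f'\rangle=\sum_jM_jf_jf_j'$. In the positive definite case, the last layer leaks into a reservoir through $w_{N'}>0$. In the singular case there is no leak.

Joining this stack to its mirror image at layer 1, through a membrane of permeability $w$, gives a symmetric stack. Its even modes are governed by $\mathbf T$ and its odd modes by $\mathbf T+2w\mathbf e_1\mathbf e_1^T$.

Finally, let $\mathbf v^{(j)}=(v_1,\dots,v_j,0,\dots,0)^T$. Then $\mathbf v^{(j)}\cdot\mathbf T\mathbf v^{(j)}=w_j\le T_{jj}M_j$. If the spectrum of $\mathbf T$ lies in $[a,a']$, it follows that

$$a\sum_{i\le j}M_i\le w_j\le a'M_j.\tag{A2}$$

## Appendix B: Approximation by identical layers

Take a fixed stack from Appendix A, with eigenpairs $(\mu_k,\phi^{(k)})$, and let $\phi$ be one of its eigenvectors. Define the weights

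$$\Omega_k=\frac{\langle\phi^2,\phi^{(k)}\rangle^2}{\langle\phi^{(k)},\phi^{(k)}\rangle\,\langle\phi,\phi\rangle}.$$

When $\phi$ is the critical odd mode, $\mathcal H(p)=\sum_k\Omega_kH(p,\mu_k)$, with the sum over even modes.

We construct a stack of the form (1) that reproduces all $\mu_k$ and $\Omega_k$ to any accuracy, for a suitable scaling of $\phi$. Its additional modes have arbitrarily small total weight. Their eigenvalues are arbitrarily large, except for one eigenvalue near zero for each reservoir. Each of the three steps below can be performed symmetrically.

First, replace each reservoir by a terminal layer of thickness $M$. In the coordinates $\psi_j=\sqrt{M_j}f_j$, the new off-diagonal entries are $O(M^{-1/2})$ and the new diagonal entries are $O(M^{-1})$. As $M\to\infty$, the matrix tends to the direct sum of the old positive definite matrix and a zero block. The old eigenvalues are simple, so their eigenpairs converge. The new entries of the vector $(\psi_j^2/\sqrt{M_j})$ tend to zero, so the weights converge as claimed.

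Second, perturb the thicknesses to rational numbers. Multiply all thicknesses and permeabilities by a common denominator. This multiplication changes neither $\mathbf L$ nor the weights, and makes each $M_j$ an integer.

Third, replace layer $j$ by $M_j$ consecutive layers of unit thickness, joined by membranes of permeability $W$. The result has the form (1), with coupling matrix $\mathbf L_1+W\mathbf L_2$. Both terms are symmetric and positive semidefinite. The kernel of $\mathbf L_2$ consists of the vectors that are constant on each group of layers.

Let $\boldsymbol\Pi$ be the orthogonal projection onto this kernel. On the kernel, $\boldsymbol\Pi\mathbf L_1\boldsymbol\Pi$ is the coupling operator of the thick stack, and the Euclidean inner product is the weighted one. Block inversion gives

$$(\mathbf I+\mathbf L_1+W\mathbf L_2)^{-1}\to(\mathbf I+\boldsymbol\Pi\mathbf L_1\boldsymbol\Pi)^{-1}\boldsymbol\Pi\qquad\text{as }W\to\infty.$$

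Hence each eigenpair of the thick stack is the limit of one eigenpair of the new stack, and the remaining eigenvalues diverge. The square of a vector that is constant on groups is again constant on groups. The old weights therefore converge, and the new weights tend to zero.
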